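\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ZM}{\mathbb Z}
\newcommand{\QM}{\mathbb Q}
\newcommand{\RM}{\mathbb R}
\newcommand{\CM}{\mathbb C}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Vv}{\mathcal V}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Spectral obstructions to periodic approximation\\ of aperiodic quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is the spectrum of a quasicrystal always a limit of spectra of crystals? Can the position of finitely many spectral gaps forbid periodicity? For discrete Schr\"odinger operators on $\ZM^2$ and $\ZM^3$, the answers are shown to be no and yes. A repetitive potential with finitely many values is constructed whose spectrum has a neighborhood containing the spectrum of no periodic Schr\"odinger operator, whatever its period and its potential. This follows from a universality theorem: every set of Wang tiles is encoded by a finite union of intervals $K$, in such a way that the potentials on $\ZM^2$ with spectrum in $K$ reproduce the tilings, up to a lattice symmetry and a small uniform error. As a consequence, approximability of a minimal planar subshift by periodic orbits, which is known to suffice for the periodic approximation of spectra, is also necessary. Moreover, the existence of a potential with prescribed gaps is undecidable.
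\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the limits of the method of periodic approximations. To compute the spectrum of an aperiodic solid, one replaces the solid by a crystal with a large unit cell and applies Floquet--Bloch theory. Beckus, Bellissard and De~Nittis \cite{BBDN18} proved that the spectra converge whenever the periodic orbits converge to the hull of the solid in the Hausdorff topology. They put forward the existence of periodic approximations, and the obstructions to them, as the next problem. In dimension one, repetitive configurations present no obstruction \cite{BBDN20}. In higher dimension, a hull with aperiodic matching rules is not a limit of periodic orbits, so every periodic approximant contains defects.

That observation does not settle the spectral question. The states which a defect creates in a gap might be removed by changing the potential near the defect. The approximating crystal might even be unrelated to the solid. Since the period is arbitrary and each site carries a free real parameter, one could expect that any finite number of gaps can be reproduced. It is proved here that this is false in both physical dimensions $d=2$ and $d=3$. The spectrum, regarded merely as a subset of $\RM$, is able to enforce arbitrary matching rules.

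Throughout, a {\em potential} is any function $W:\ZM^d\to\RM$, and
$$(H_W\psi)(n)=\sum_{m\sim n}\psi(m)+W(n)\psi(n)\,,\qquad \psi\in\ell^2(\ZM^d)\,,$$
where the sum runs over nearest neighbors. A potential has {\em period $N$} if it is invariant under $N\ZM^d$, and it is {\em periodic} if it has some period. A configuration with finitely many values is {\em repetitive} if each of its finite patterns occurs in every sufficiently large box.

\subsection{Reading a Tiling from a Spectrum: a Strategy}

The starting point is the following special case of the continuity theorem.

\begin{theo}[{\cite[Theorem 2]{BBDN18}}]\label{th-cont}
Let $T$ be a continuous action of $\ZM^d$ on a compact metrizable space $Z$, and let $v:Z\to\RM$ be continuous. For a non-empty closed invariant set $Y\subseteq Z$, let $\spec(H_Y)$ be the closure of the union of the spectra associated with the potentials $n\mapsto v(T^ny)$, $y\in Y$. Then $Y\mapsto\spec(H_Y)$ is continuous for the Hausdorff topologies.
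\end{theo}

If $Y$ is the orbit closure of $y$, then $\spec(H_Y)$ is the spectrum of the single operator associated with $y$. The converse given in \cite[Corollary 1]{BBDN18} compares operators defined by the same function $v$, so that a forbidden pattern can be made visible by assigning it a special value. No such device is available when the competing potential is arbitrary. Its structure has to be recovered from the inclusion $\spec(H_W)\subseteq K$ alone.

The mechanism is level repulsion. If $K$ consists of narrow, well separated intervals, each site is attached to one of them, and the tunneling amplitude between two sites attached to the same interval cannot exceed its width by much. This is used three times. First, it forces a checkerboard, with the values of $W$ near $0$ on the white sites and near a large negative number on the black sites. Second, it keeps white sites of equal energy apart. The number of white energies is the least for which this is possible, so all of them occur in every small block. Third, one interval is so narrow that the leading tunneling amplitudes must vanish by destructive interference. This determines the arrangement of the white energies. At the next order it imposes linear equations on the values at the black sites, and linear equations over a suitable finite alphabet express any matching rules.

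\subsection{The Case of Subshifts}

\begin{theo}\label{th-obstr}
Let $d\in\{2,3\}$. There are a repetitive potential $V$ on $\ZM^d$ with finitely many values and a number $\varepsilon>0$ with the following property. For every periodic potential $W:\ZM^d\to\RM$, the spectrum of $H_W$ contains a point at distance at least $\varepsilon$ from $\spec(H_V)$.
\end{theo}

In the plane, the hulls giving rise to this phenomenon can be identified exactly. Let $X$ be a $\ZM^2$-subshift over a finite alphabet, with shift $T$. A potential is {\em carried by $X$} if it has the form
$$V(n)=v(T^n\omega,\,n+\Gamma)\,,$$
where $\omega\in X$, $\Gamma\subseteq\ZM^2$ is a subgroup of finite index and $v:X\times\ZM^2/\Gamma\to\RM$ is continuous. The second variable allows a periodic background.

\begin{theo}\label{th-char}
For a minimal $\ZM^2$-subshift $X$, the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is a Hausdorff limit of periodic orbits.
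\item[(ii)] For every potential $V$ carried by $X$, the set $\spec(H_V)$ is a Hausdorff limit of sets $\spec(H_W)$ with $W$ periodic.
\item[(iii)] For every potential $V$ with finitely many values carried by $X$, every neighborhood of $\spec(H_V)$ contains $\spec(H_W)$ for some periodic $W$.
\end{itemize}
\end{theo}

No relation between $W$ and $X$ is assumed in (ii) and (iii). Both theorems are deduced from the results of the next subsection.

\subsection{The Case of Wang Tiles}

Let $\Lambda\subset\ZM^2$ be generated by $g_1=(6,-2)$ and $g_2=(2,-6)$. A set of {\em Wang tiles} is a non-empty subset $\tau\subseteq D^4$, where $D$ is a finite set of edge labels. It is convenient to index tilings by $\Lambda\simeq\ZM^2$. Thus a {\em tiling} is a map $\theta:\Lambda\to\tau$ such that
$$\theta(\ell)_1=\theta(\ell+g_1)_3\,,\qquad \theta(\ell)_2=\theta(\ell+g_2)_4\,,\qquad \ell\in\Lambda\,.$$
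A map $\theta\mapsto V_\theta$ from tilings to potentials is a {\em local rule} if it commutes with the translations by $\Lambda$ and if $V_\theta(n)$ depends only on the tiles within a fixed distance of $n$. Then $V_\theta$ has finitely many values, and it is repetitive, or periodic, whenever $\theta$ is. The main result is the following (see Section~\ref{sect-proof} for the proof).

\begin{theo}\label{th-main}
From any set $\tau$ of Wang tiles one can compute a finite union $K$ of compact intervals with rational endpoints, rational numbers $\varepsilon,\varrho>0$, and rational numbers $(u_t)_{t\in\tau}$ at mutual distance greater than $3\varrho$, with the following properties.
\begin{itemize}
\item[(i)] There is a local rule $\theta\mapsto V_\theta$ such that $V_\theta(\ell+(2,1))=u_{\theta(\ell)}$ for $\ell\in\Lambda$, and such that $K$ contains the $\varepsilon$-neighborhood of $\spec(H_{V_\theta})$.
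\item[(ii)] If $W:\ZM^2\to\RM$ is any potential with $\spec(H_W)\subseteq K$, then there are a tiling $\theta$ and an automorphism $g$ of the graph $\ZM^2$ such that $\|W\circ g-V_\theta\|_\infty\leq\varrho$.
\end{itemize}
\end{theo}

In (ii), the tile $\theta(\ell)$ is obtained by rounding the number $W(g(\ell+(2,1)))$. Hence $\theta$ is invariant under $N\Lambda$ if $W$ has period $N$, and $\theta$ is computable if $W$ is computable. In dimension three, the spectrum can be made to impose a stack of weakly coupled planes. This gives the next statement, proved in Section~\ref{sect-3d}.

\begin{theo}\label{th-3d}
From any set $\tau$ of Wang tiles one can compute a finite union $\widetilde K$ of compact intervals with rational endpoints, with the following properties.
\begin{itemize}
\item[(i)] Every tiling $\theta$ gives a potential on $\ZM^3$ with finitely many values and with spectrum in the interior of $\widetilde K$. This potential is repetitive, or periodic, whenever $\theta$ is.
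\item[(ii)] Every potential $W:\ZM^3\to\RM$ with $\spec(H_W)\subseteq\widetilde K$ gives a tiling. This tiling is invariant under $N\Lambda$ if $W$ has period $N$, and it is computable if $W$ is.
\end{itemize}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{th-obstr}]
By Berger's theorem \cite{Ber66}, some set $\tau$ admits tilings but no periodic tiling. Let $\theta$ belong to a minimal subset of its space of tilings, so that $\theta$ is repetitive. Let $V$ be the potential given by part (i) of Theorem~\ref{th-main} or Theorem~\ref{th-3d}. The set $K$, or $\widetilde K$, is a neighborhood of $\spec(H_V)$. By part (ii) it contains the spectrum of no periodic operator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-char}]
(i)$\Rightarrow$(ii). Let $A$ be the alphabet, let $G=\ZM^2/\Gamma$, and extend $v$ continuously to $A^{\ZM^2}\times G$. The translates under $G$ of a minimal subset of $X\times G$ cover $X\times G$. Hence $X\times G$ is a finite disjoint union of minimal sets, and the orbit closure $Y$ of $(\omega,0)$ is one of them. Let $U$ be a clopen subset of $A^{\ZM^2}\times G$ with $U\cap(X\times G)=Y$.

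Let $X_j\to X$ be periodic orbits, choose $\omega_j\in X_j$ with $\omega_j\to\omega$, and let $Y_j$ be the orbit of $(\omega_j,0)$. For a generator $e$ of $\ZM^2$, the compact set $U\triangle T^eU$ misses $X\times G$, so it misses $X_j\times G$ for large $j$. Therefore $Y_j\subseteq U$ for large $j$. Every limit point of $(Y_j)$ is then a non-empty closed invariant subset of $Y$. Thus $Y_j\to Y$, and Theorem~\ref{th-cont} applies.

The implication (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Let $Q_0$ be a set of representatives of $\ZM^2/\Lambda$, and let $Q_r=Q_0+\{ig_1+jg_2\,;\,|i|,|j|\leq r\}$ for $r\geq1$. Take as tiles the patterns of $X$ on $Q_r$, labeled by their restrictions to the overlaps of $Q_r$ with its four neighboring $\Lambda$-translates. Tilings then correspond to the configurations all of whose patterns on the sets $\ell+Q_r$, $\ell\in\Lambda$, occur in $X$. If $\theta$ corresponds to some $\omega\in X$, the potential $V_\theta$ is carried by $X$, with $\Gamma=\Lambda$. By (iii) and Theorem~\ref{th-main}, there is a periodic tiling. Let $X_r$ be the orbit of the corresponding configuration. As $r\to\infty$, every limit point of $(X_r)$ is a non-empty closed invariant subset of $X$. By minimality, $X_r\to X$.
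\end{proof}

\begin{rem}
Labb\'e \cite{La19} gave a set of $19$ tiles whose tilings form a minimal, self-similar, aperiodic subshift. For this set, Theorem~\ref{th-main} produces a self-similar quasicrystal which is determined by its spectrum: every potential with the same spectrum is within $\varrho$ of an element of its hull, after a lattice symmetry. The proof allows $\varrho$ to be taken as small as desired.
\end{rem}

\begin{rem}
Some restriction on the approximants is necessary in Theorem~\ref{th-obstr}. If the hopping terms could be changed at will, every finite set would be the spectrum of a periodic operator. The potentials constructed here are large and finely tuned. Nothing is claimed about weak potentials, about the Laplacian of the Penrose graph, or about $d\geq4$.
\end{rem}

\subsection{Can the Existence of Approximations be Decided?}

\begin{coro}
Let $d\in\{2,3\}$, and let $K$ range over the finite unions of compact intervals with rational endpoints.
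\begin{itemize}
\item[(i)] No algorithm decides whether there is a potential $W$ on $\ZM^d$ with $\spec(H_W)\subseteq K$.
\item[(ii)] No algorithm decides whether there is a periodic such $W$. No computable function of $K$ bounds the least possible period when there is one.
\item[(iii)] For some $K$ such potentials exist, but none of them is computable.
\end{itemize}
\end{coro}

\begin{proof}
The existence of a tiling is undecidable \cite{Ber66}, and so is the existence of a periodic tiling \cite{GK72}. A computable bound on the period would make the latter problem decidable. Finally, some set of tiles admits tilings but no computable tiling \cite{My74}. Theorems~\ref{th-main} and \ref{th-3d} transfer these statements to potentials.
\end{proof}

\subsection{Earlier Work: a Review}

\subsubsection{Approximation of the Hull}
Periodically approximable subshifts of dimension one are characterized in \cite{BBDN20}. They include all minimal subshifts, so Theorem~\ref{th-obstr} fails for $d=1$. Quantitative forms of Theorem~\ref{th-cont} are proved in \cite{BBC19}. Band, Beckus, Pogorzelski and Tenenbaum studied the convergence of the approximants obtained by iterating a substitution \cite{BBPTa}. Their work on spectral pollution \cite{BBPTb} is the closest to the present one. It shows that, in higher dimension, an unsuitable initial configuration can lead to a different limiting spectrum. These results concern particular sequences of approximants. Theorem~\ref{th-obstr} excludes all sequences, and no earlier obstruction of this kind seems to be known.

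\subsubsection{Computation without Approximants}
Spectra can be computed from finite patches without periodic boundary conditions \cite{CRH19,HMT22}. Those algorithms solve the direct problem, in which the operator is given. They are compatible with the Corollary, which concerns the inverse problem.

\subsubsection{Matching Rules in Physical Models}
Aperiodic tiles have been used to build lattice gases without periodic ground states \cite{Ra85}, and to prove that the spectral gap of a quantum spin system is undecidable \cite{CPW15}. The idea of reducing a physical question to the tiling problem is taken from that tradition. In those models the matching rules are written into the interaction. Here there is a single particle with fixed hopping, and only a subset of the real line may be chosen.

\subsubsection{Tools}
The Schur complement and its expansion over paths are standard; for the latter see \cite{An58}. The flattening of a band by destructive interference is a familiar effect \cite{Su86}. The passage to $d=3$ uses a theorem of Horak and AlBdaiwi on tilings by crosses \cite{HA12}.

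\section{Effective Hamiltonians: a Reminder}

Let $H$ be a bounded self-adjoint operator on $\ell^2(S)\oplus\ell^2(S')$, with $S\neq\emptyset$. Let $H_S$ and $H'$ be its diagonal blocks and let $B:\ell^2(S)\to\ell^2(S')$ be its off-diagonal block.

\begin{lemma}\label{lem-schur}
Let $J$ be an interval disjoint from $\spec(H')$, such that $\|(E-H')^{-1}B\|\leq\kappa\leq1/2$ for $E\in J$. Let $E_*\in J$ and
$$F=H_S-E_*+B^*(E_*-H')^{-1}B\,.$$
If $E_*+s\in J$, then the following holds.
\begin{itemize}
\item[(a)] If $E_*+s\in\spec(H)$, then $\dist(s,\spec(F))\leq\kappa^2|s|$. In particular $|s|\leq2\|F\|$.
\item[(b)] If $s\in\spec(F)$, then $\dist(E_*+s,\spec(H))\leq\kappa^2|s|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E=E_*+s$ and $F(E)=H_S-E+B^*(E-H')^{-1}B$. The resolvent identity gives $\|F(E)-(F-s)\|\leq\kappa^2|s|$. If $F(E)$ is invertible then so is $H-E$, which proves (a). For $\varphi\in\ell^2(S)$, the vector $\psi=\varphi\oplus(E-H')^{-1}B\varphi$ satisfies $(H-E)\psi=F(E)\varphi\oplus0$ and $\|\psi\|\geq\|\varphi\|$. Taking approximate eigenvectors $\varphi$ of $F$ proves (b).
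\end{proof}

The operator $F$ will be called the {\em effective Hamiltonian} on $S$ at energy $E_*$. For $H=H_W$, the Neumann series gives
\begin{equation}\label{eq-paths}
F(n,m)=(W(n)-E_*)\,\mathbf 1_{n=m}+\sum_{\gamma}\ \prod_{w\text{ interior to }\gamma}\frac1{E_*-W(w)}\,,
\end{equation}
whenever it converges. The sum runs over the nearest neighbor paths of positive length from $n$ to $m$ whose interior vertices lie outside $S$, and vertices are counted with multiplicity.

\begin{lemma}\label{lem-two}
Let $W$ be a potential on $\ZM^2=S\sqcup S'$, with $|W|\leq3$ on $S$ and $|W+\lambda|\leq3$ on $S'$. As $\lambda\to\infty$, the Hausdorff distance between $\spec(H_W)$ and $\spec(H_S\oplus H')$ is $O(\lambda^{-1})$, with an absolute constant.
\end{lemma}

\begin{proof}
Both $S$ and $S'$ may be assumed non-empty. Both spectra lie within distance $7$ of $\{0,-\lambda\}$. Near $0$, apply Lemma~\ref{lem-schur} with $J=[-8,8]$ and $E_*=0$. Then $\kappa=O(\lambda^{-1})$ and $F=H_S+O(\lambda^{-1})$. Near $-\lambda$, exchange $S$ and $S'$.
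\end{proof}

\section{The Brick Pattern}\label{sect-brick}

In this Section sixteen energies are chosen once and for all. They have the property that destructive interference occurs for essentially one arrangement only.

\subsection{Definitions}

Up to the end of Section~\ref{sect-proof}, the site $(n_1,n_2)$ is described by the rotated coordinates $\frac12(n_1+n_2,\,n_1-n_2)$. Sites with $n_1+n_2$ even are called {\em white} and now form $\ZM^2$. The other sites are {\em black} and form $\ZM^2+(\frac12,\frac12)$. A black site is adjacent to the four corners of the unit square around it. In these coordinates
$$g_1=(2,4)\,,\qquad g_2=(-2,4)\,.$$

Let $|\cdot|$ be the maximum norm. A {\em geodesic} between white sites $n,m$ with $|n-m|=j$ is a shortest path between them. It has $j$ black and $j-1$ white interior vertices. Its white vertices form a shortest walk of a chess king. A horizontal or vertical move of the king can be realized through two black sites, and a diagonal move through one. The set of all interior vertices of geodesics is the {\em region} $R(n,m)$.

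The set of {\em colors} is $\Cc=\ZM^2/\Lambda$, which has $16$ elements. A {\em coloring} is a map $\chi$ from the white sites to $\Cc$, and $\chi_*$ denotes the quotient map. A variable $x_k$ is attached to each color $k\neq0$. If $\chi$ does not vanish on the white sites of $R(n,m)$, let
$$P^\chi_{nm}(x)=\sum_{\text{geodesics }\gamma}\ \ \prod_{w\text{ white, interior to }\gamma}x_{\chi(w)}\,.$$

A {\em bond} is a pair of points of $\Lambda$ at distance $4$. Any other two distinct points of $\Lambda$ are at distance at least $6$. Up to translation there are three bonds, $\{0,(4,0)\}$, $\{0,g_1\}$ and $\{0,g_2\}$, said to be of types $1$, $2$ and $3$. For $u$ modulo $4$, let $p_u,q_u,r_u,s_u$ be the variables of the classes of $(u,0),(u,1),(u,2),(u,3)$ respectively. For $\chi=\chi_*$, sorting the geodesics by their midpoint gives the polynomials of the three bonds:
\begin{align*}
P_1={}&r_2q_1q_3+4q_2(q_1+p_1)(q_3+p_3)+p_2(q_1+4p_1+s_3)(q_3+4p_3+s_1)\\
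&+4s_0(s_3+p_1)(s_1+p_3)+r_0s_3s_1\,,\\
P_2={}&r_0(q_3+4q_0+q_1)s_1+4r_1(q_0+q_1)(s_1+s_2)+r_2q_1(s_1+4s_2+s_3)\,,\\
P_3={}&r_0(q_1+4q_0+q_3)s_3+4r_3(q_0+q_3)(s_3+s_2)+r_2q_3(s_3+4s_2+s_1)\,.
\end{align*}
They have $19$, $10$ and $10$ monomials, and no monomial occurs in two of them.

For a bond $\beta$ and a black site $b\in R(\beta)$, let $a_{\beta,b}(x)$ be the part of the polynomial of $\beta$ contributed by the geodesics through $b$. The black sites of $R(0,(4,0))$ are
$$(\tfrac12,\pm\tfrac12),\quad(\tfrac32,\pm\tfrac12),\quad(\tfrac32,\pm\tfrac32),\quad(\tfrac52,\pm\tfrac12),\quad(\tfrac52,\pm\tfrac32),\quad(\tfrac72,\pm\tfrac12)\,.$$
Those of $R(0,g_1)$ are
$$(\pm\tfrac12,\tfrac12),\quad(\pm\tfrac12,\tfrac32),\quad(\tfrac32,\tfrac32),\quad(\tfrac12,\tfrac52),\quad(\tfrac32,\tfrac52),\quad(\tfrac52,\tfrac52),\quad(\tfrac32,\tfrac72),\quad(\tfrac52,\tfrac72)\,,$$
and those of $R(0,g_2)$ are their mirror images. The black sites of one region are distinct modulo $\Lambda$, and every black site lies in the region of some bond.

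Five black sites of $R(0,(4,0))$ will carry the tile:
$$b_0=(\tfrac32,\tfrac12),\quad b_1=(\tfrac52,\tfrac32),\quad b_2=(\tfrac32,\tfrac32),\quad b_3=(\tfrac32,-\tfrac32),\quad b_4=(\tfrac52,-\tfrac32)\,.$$
In the original coordinates, $b_0$ is the site $(2,1)$. The sites $\ell+b_j$, $\ell\in\Lambda$, are called {\em active}. By the lists above, the active sites in the regions are exactly the following:
\begin{equation}\label{eq-active}
\begin{array}{lll}
\text{type }1:&\{\ell,\ \ell+(4,0)\}\,,\qquad&\ell+b_0,\dots,\ell+b_4\,;\\
\text{type }2:&\{\ell,\ \ell+g_1\}\,,&\ell+b_2\ \text{ and }\ \ell+g_2+b_4\,;\\
\text{type }3:&\{\ell+(4,0),\ \ell+g_1\}\,,\quad&\ell+b_1\ \text{ and }\ \ell+g_1+b_3\,.
\end{array}
\end{equation}
For $0\leq j\leq4$, let $\alpha_j$ be the polynomial $a_{\beta,b_j}$ of the bond $\beta=\{0,(4,0)\}$. For $1\leq j\leq4$, let $\alpha'_j$ be the polynomial $a_{\beta,b_j}$ of the bond $\beta$ of type $2$ or $3$ whose region contains $b_j$, and let $\rho_j=\alpha_j/\alpha'_j$.

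\subsection{The Choice of the Energies}

Write
$$P_1=A_1p_2+B_1\,,\qquad P_2=A_2r_1+B_2\,,\qquad P_3=A_3r_3+B_3\,.$$
The polynomials $A_i,B_i$ involve only the twelve variables other than $p_2,r_1,r_3$. These will be called {\em free}. Let $\Vv\subset\CM^{15}$ be the common zero set of $P_1,P_2,P_3$, and let $\Vv_0$ be its part where $A_1A_2A_3\neq0$. Then $\Vv_0$ is the graph of a rational map of the free variables.

\begin{lemma}\label{lem-prime}
The variety $\Vv$ is irreducible and is the closure of $\Vv_0$. No nonzero form of degree at most $2$ vanishes on $\Vv$. A cubic form vanishing on $\Vv$ is a linear combination of $P_1,P_2,P_3$.
\end{lemma}

\begin{proof}
Each $A_i$ is a product of two linear forms, and the six forms are linearly independent. All six vanish at the point
$$q_1=q_3=s_1=s_3=2,\quad q_0=s_2=-2,\quad p_1=p_3=-1,\quad r_0=r_2=1,\quad q_2=s_0=0\,,$$
where $(B_1,B_2,B_3)=(8,-16,-16)$. Let $\emptyset\neq I\subseteq\{1,2,3\}$. The set $\{A_i=0,\ i\in I\}\subset\CM^{12}$ is a finite union of linear spaces of codimension $|I|$, each containing this point. Hence $\{A_i=B_i=0,\ i\in I\}$ has dimension at most $11-|I|$. It follows that the part of $\Vv$ where $A_i=0$ exactly for $i\in I$ has dimension at most $11$. Every component of $\Vv$ has dimension at least $12$, so $\Vv=\overline{\Vv_0}$ is irreducible of codimension $3$.

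The ideal $(P_1,P_2,P_3)$ is thus a complete intersection. By the unmixedness theorem it has no embedded primes \cite[Chapter 18]{Ei95}. The differentials $dP_i$ are independent on $\Vv_0$, so the ideal is radical. Hence it consists of all polynomials vanishing on $\Vv$. Since it is generated by cubic forms, the remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem-coef}
Let $\beta$ be a bond and let $b\neq b'$ be black sites of $R(\beta)$. Then neither $a_{\beta,b}$ nor $a_{\beta,b}-a_{\beta,b'}$ vanishes identically on $\Vv$.
\end{lemma}

\begin{proof}
In this proof the original coordinates are used. After a symmetry, the geodesics of $\beta$ are the monotone paths from $(0,0)$ to $(M,N)$, where $(M,N)$ is $(4,4)$ or $(6,2)$. The four corners of this rectangle are white, and the white sites of the region have distinct colors. Let $P_i$ be the polynomial of $\beta$. All monomials of the two forms in question are monomials of $P_i$. By Lemma~\ref{lem-prime}, either form can vanish on $\Vv$ only if it equals $cP_i$ for a constant $c$.

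(i) Since $b$ is not a corner, some geodesic passes through $b$ without turning there. Every geodesic with the same white vertices passes through $b$. So the corresponding monomial has the same coefficient in $a_{\beta,b}$ as in $P_i$. If $a_{\beta,b}=cP_i$, then $c=1$ and all geodesics pass through $b$, which is false. If $a_{\beta,b}-a_{\beta,b'}=cP_i$, the same monomial gives $c\geq0$. By symmetry $c\leq0$, so $a_{\beta,b}=a_{\beta,b'}$.

(ii) The variables of $a_{\beta,b}$ are those of the white sites comparable with $b$ in the product order. It remains to find a white site comparable with exactly one of $b=(u,v)$ and $b'=(u',v')$.

Suppose that $b$ and $b'$ are incomparable, say $u<u'$ and $v>v'$. One of $(u-1,v)$ and $(u,v+1)$ lies in the rectangle, and it is such a site.

Suppose that $b\leq b'$. All sites of the four blocks
$$[u,u')\times(v',N]\,,\qquad(u,u']\times[0,v)\,,\qquad(u',M]\times[v,v')\,,\qquad[0,u)\times(v,v']$$
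are comparable with exactly one of $b,b'$. If none of these sites is white, each block has at most one site. Then $u'-u\geq2$ implies $v'-v=N$, and $v'-v\geq2$ implies $u'-u=M$. In either case $b=(0,0)$, which is white. The remaining case is $b'-b=(1,1)$. It gives $M,N\leq3$, which is false as well.
\end{proof}

\begin{proposi}\label{prop-energies}
There is $x\in\QM^{15}$, with distinct coordinates of modulus greater than $4$, such that the following holds for $e_0=0$ and $e_k=-1/x_k$, $k\neq0$.
\begin{itemize}
\item[(E1)] $P_i(x)=0$ and $A_i(x)\neq0$ for $i=1,2,3$.
\item[(E2)] For every $k\in\Cc$, no nonzero form of degree at most $2$ with coefficients in $\{0,\dots,20\}$ vanishes at the point $\big((e_k-e_l)^{-1}\big)_{l\neq k}$.
\item[(E3)] A cubic form with coefficients in $\{0,\dots,70\}$ vanishing at $x$ is a linear combination of $P_1,P_2,P_3$.
\item[(E4)] For every bond $\beta$, the numbers $a_{\beta,b}(x)$ are nonzero and pairwise distinct.
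\item[(E5)] $\rho_1(x)\neq\pm\rho_3(x)$ and $\rho_2(x)\neq\pm\rho_4(x)$.
\end{itemize}
\end{proposi}

\begin{proof}
The rational points of $\Vv_0$ are Zariski dense in the irreducible variety $\Vv$, and they satisfy (E1). The other conditions require finitely many homogeneous rational functions to be defined and nonzero at $x$. It suffices to check that none of them vanishes identically on $\Vv$, since the moduli can then be adjusted by scaling. Lemma~\ref{lem-prime} does this for the coordinates and their differences, for (E3), and for (E2) with $k=0$. Lemma~\ref{lem-coef} does it for (E4).

For (E2) with $k\neq0$, write $(e_k-e_l)^{-1}=-x_kz_l$, where $z_0=1$ and $z_l=x_l/(x_l-x_k)$ for $l\neq0,k$. At a point where $x_k$ is the only vanishing coordinate, all $z_l$ equal $1$, and a nonzero form with nonnegative coefficients is positive at $z$. So it suffices to find such a point in $\Vv_0$. If $x_k$ is free, it exists because no variable divides any $A_i$ or $B_i$. Otherwise a general point of the hypersurface $\{B_i=0\}$ can be taken, for the appropriate $i$. Indeed, each $B_i$ is linear and homogeneous in $(r_0,r_2,q_2,s_0)$ with coprime coefficients. Hence it is an irreducible cubic, and it divides no variable, no $A_j$, and no $B_j$ with $j\neq i$.

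For (E5), one has
\begin{align*}
\alpha_1&=q_3\big(r_2q_1+2q_2(q_1+p_1)\big)\,,&\alpha_3&=s_3\big(r_0s_1+2s_0(s_1+p_3)\big)\,,\\
\alpha_2&=q_1\big(r_2q_3+2q_2(q_3+p_3)\big)\,,&\alpha_4&=s_1\big(r_0s_3+2s_0(s_3+p_1)\big)\,.
\end{align*}
Use the free variables as coordinates on $\Vv_0$. Neither $q_2$ nor $p_2$ occurs in $P_2$ or $P_3$, so the functions $\alpha'_j$ do not depend on $q_2$. Therefore $\rho_1$ and $\rho_2$ depend on $q_2$, while $\rho_3$ and $\rho_4$ do not.
\end{proof}

From now on this point $x$ is fixed, and $a_{\beta,b},\alpha_j,\alpha'_j,\rho_j$ denote the values at $x$. Note that $|e_k|<1/4$.

\subsection{Rigidity}

\begin{proposi}\label{prop-rigid}
Let $\chi$ be a coloring such that
\begin{itemize}
\item[(a)] distinct sites of the same color are at distance at least $4$;
\item[(b)] $P^\chi_{nm}(x)=0$ whenever $\chi(n)=\chi(m)=0$ and $|n-m|=4$.
\end{itemize}
Then $\chi\circ g=\chi_*$ for some isometry $g$ of the lattice of white sites.
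\end{proposi}

\begin{proof}
Let $S=\chi^{-1}(0)$.

(i) Let $n,m\in S$ with $|n-m|=4$, say $m-n=(4,j)$. For $|j|=0,1,2,3,4$ the number of shortest king walks from $n$ to $m$ is $19,16,10,4,1$. Distinct walks give distinct monomials of $P^\chi_{nm}$. Indeed, two white sites of the region are at distance at most $3$, so they have different colors, with the exception of one pair of sites when $|j|\in\{0,2\}$. Each site of this pair lies on a single walk, and these two walks have no interior vertex in common.

There are at most $\binom84=70$ geodesics. By (b) and (E3), $P^\chi_{nm}$ is a combination of the $P_i$. A combination involving two of them has at least $20$ monomials. Hence either $j=0$ and $P^\chi_{nm}$ is a multiple of $P_1$, or $|j|=2$ and it is a multiple of $P_2$ or of $P_3$. Counting variables shows that $\chi$ is injective on the white sites of the region.

(ii) By (a), every block of $4\times4$ white sites contains each color once. So the squares $n+[0,4)^2$, $n\in S$, tile the plane. By (i), each side of a square is either {\em whole}, that is, shared with a single square, or {\em split} equally between two squares. Two adjacent sides cannot both be split, since the squares at $n+(2,4)$ and $n+(4,2)$ would overlap. They cannot both be whole, since squares at $n+(4,0)$ and $n+(0,4)$ force a square at $n+(4,4)$, contrary to (i). Thus one pair of opposite sides is split and the other pair is whole. This choice propagates from a square to its neighbors. After an isometry, $S=\Lambda$.

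(iii) Every permutation of the variables of $P_i$ preserving its set of monomials is induced by a symmetry of the bond. To see this, call the number of monomials containing a variable its {\em count}.

In $P_1$ the counts are $9$ for $p_2$; $7$ for $p_1,p_3$; $6$ for $q_1,q_3,s_1,s_3$; $4$ for $q_2,s_0$; and $1$ for $r_0,r_2$. After composition with the reflections of the bond, the permutation fixes $p_1,p_3,r_0,r_2$. A variable of count $6$ is determined by which of these four it meets in a monomial. Finally $q_2$ meets $q_1$, and $s_0$ does not.

In $P_2$ the variables of count $1$ are $q_3$ and $s_3$. After composition with the half-turn of the bond, both are fixed. They occur in $q_3r_0s_1$ and $q_1r_2s_3$, where $r_0,r_2$ have count $3$ and $q_1,s_1$ have count $6$, so these four are fixed. Only $r_1$ has count $4$. Finally $q_0$ meets $r_0$, and $s_2$ does not. The case of $P_3$ is the mirror image.

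(iv) The four matrices $\operatorname{diag}(\pm1,\pm1)$ preserve $\Lambda$. By (i) and (iii), for every bond $\beta$ one of them, say $M_\beta$, satisfies $\chi=\chi_*\circ M_\beta$ on the white sites of $R(\beta)$. The four sites $(\pm1,\pm1)$ are distinct modulo $\Lambda$. So $M_\beta$ is determined by the color of any one diagonal neighbor, in $R(\beta)$, of an endpoint of $\beta$. Two consecutive bonds around a point of $\Lambda$ have such a site in common. Hence $M_\beta$ does not depend on $\beta$. The regions cover all white sites outside $\Lambda$, and the result follows.
\end{proof}

\section{Matching Rules as Linear Equations}

Let $\Bb$ be the set of the $16$ classes $[b]$ of black sites modulo $\Lambda$. Let $\beta$ be a bond and let $\pi$ be a map from the black sites of $R(\beta)$ to $\Bb$, different from $b\mapsto[b]$. Then
\begin{equation}\label{eq-form}
\xi\in\RM^{\Bb}\longmapsto\sum_b a_{\beta,b}\,\big(\xi_{\pi(b)}-\xi_{[b]}\big)
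\end{equation}
is a nonzero linear form. Otherwise, the coefficient of $\xi_{[b]}$ would give $\sum_{\pi(b')=[b]}a_{\beta,b'}=a_{\beta,b}\neq0$ for every $b$. Then $\pi$ would be a bijection onto the classes of the region and would preserve the coefficients, contrary to (E4).

There are finitely many forms \eqref{eq-form}. Fix a rational point $\xi$ with distinct coordinates in $(-1/4,1/4)$ at which none of them vanishes. For a real function $\delta$ on the black sites, let
$$L_\beta(\delta)=\sum_b a_{\beta,b}\,\big(\delta_b-\xi_{[b]}\big)\,.$$
Fix a rational number $\nu\in(0,1/12)$ so small that the intervals $\xi_c+[-\nu,\nu]$, $c\in\Bb$, are disjoint and that, for every bond $\beta$ and every map $\pi$,
\begin{equation}\label{eq-nu}
\big|\delta_b-\xi_{\pi(b)}\big|\leq\nu\ \text{ for all }b\quad\text{and}\quad L_\beta(\delta)=0\qquad\Longrightarrow\qquad\pi(b)=[b]\ \text{ for all }b\,.
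\end{equation}
These choices do not depend on the tiles.

\begin{proposi}\label{prop-alph}
From a set $\tau\subseteq D^4$ of Wang tiles one can compute a finite set $\Aa\subset\QM\cap(-1/3,1/3)$ with the following property. The $\Aa$-valued functions $\delta$ on the black sites satisfying $L_\beta(\delta)=0$ for all bonds $\beta$ are in bijection with the tilings. The function $\delta^\theta$ corresponding to $\theta$ equals $\xi_{[b]}$ at each inactive site $b$. Its value at $\ell+b_j$ depends only on $j$ and $\theta(\ell)$, and for $j=0$ it determines $\theta(\ell)$.
\end{proposi}

\begin{proof}
For $h,h':D\to\QM$ and $t\in D^4$, let
$$\sigma(t)=\rho_1h(t_1)-\rho_3h(t_3)+\rho_2h'(t_2)-\rho_4h'(t_4)\,.$$
By (E4) and (E5), distinct $t$ give distinct linear forms in the values of $h$ and $h'$. So a search produces injective maps $h,h'$ for which $\sigma$ is injective on $D^4$. Let
$$m_0(t)=-\frac{\sigma(t)}{\alpha_0}\,,\quad m_1(t)=\frac{h(t_1)}{\alpha'_1}\,,\quad m_2(t)=\frac{h'(t_2)}{\alpha'_2}\,,\quad m_3(t)=-\frac{h(t_3)}{\alpha'_3}\,,\quad m_4(t)=-\frac{h'(t_4)}{\alpha'_4}\,.$$
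After scaling $h$ and $h'$ by a common factor, all these numbers have modulus at most $\nu$. Let $\Aa$ consist of the numbers $\xi_{[b_j]}+m_j(t)$ for $0\leq j\leq4$ and $t\in\tau$, and of the numbers $\xi_c$ for the eleven inactive classes $c$.

Let $\delta$ be an $\Aa$-valued solution. By \eqref{eq-nu}, each $\delta_b$ is within $\nu$ of $\xi_{[b]}$. Hence $\delta_b=\xi_{[b]}$ at the inactive sites. Moreover, for each $\ell\in\Lambda$ there are unique $\theta(\ell)\in D^4$ and $t(\ell)\in\tau$ such that
$$\delta_{\ell+b_j}=\xi_{[b_j]}+m_j(\theta(\ell))\quad(1\leq j\leq4)\,,\qquad\delta_{\ell+b_0}=\xi_{[b_0]}+m_0(t(\ell))\,.$$
By \eqref{eq-active}, for a function of this form the equations of types $1$, $2$ and $3$ read
$$\sigma(\theta(\ell))=\sigma(t(\ell))\,,\qquad h'\big(\theta(\ell)_2\big)=h'\big(\theta(\ell+g_2)_4\big)\,,\qquad h\big(\theta(\ell)_1\big)=h\big(\theta(\ell+g_1)_3\big)\,.$$
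They hold if and only if $\theta(\ell)=t(\ell)$ for all $\ell$ and $\theta$ is a tiling.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}\label{sect-proof}

The set $K$ is defined first, together with the effective Hamiltonians of the colors. Parts (i) and (ii) are then proved in turn. In this Section, the constants implied by $O(\cdot)$ depend only on $x$ and $\xi$. In particular they do not depend on $\tau$ or on the potential.

\subsection{The Set $K$ and the Effective Hamiltonians}

For a bond of type $i$, consider the paths of length $10$ between its endpoints whose interior vertices avoid $\Lambda$. Let $N_i$ be the sum, over these paths, of the product of the numbers $x_{\chi_*(w)}$ at their four white interior vertices. Choose rational numbers $e'_k$, $k\in\Cc$, vanishing except for the colors of $p_2,r_1,r_3$, such that
\begin{equation}\label{eq-tune}
\sum_{k\neq0}\frac{\partial P_i}{\partial x_k}(x)\,x_k^2\,(e'_k-4)+N_i=-\sum_b a_{\beta,b}\,\xi_{[b]}\qquad\text{for }\beta\text{ of type }i=1,2,3\,.
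\end{equation}
This is possible by (E1), since the system is diagonal. Set
$$E_k=e_k+\frac{e'_k}{\lambda}\,,\qquad w_0=\lambda^{-11/2}\,,\qquad w_k=\lambda^{-7/2}\quad(k\neq0)\,,$$
so that $E_0=0$, and define
$$K=\bigcup_{k\in\Cc}\,[E_k-w_k,\,E_k+w_k]\ \cup\ \bigcup_{a\in\Aa}\,\big[-\lambda+a-\lambda^{-1/2},\,-\lambda+a+\lambda^{-1/2}\big]\,.$$

Let $\vartheta\in(0,1]$ be a rational lower bound for the distances between distinct elements of $\Aa$ and for the nonzero values of $|L_\beta(\delta)|$ on $\Aa$-valued functions. The parameter $\lambda$ is any square integer with $\lambda\geq C_0\vartheta^{-2}$, where $C_0$ is a sufficiently large constant depending only on $x$ and $\xi$. Finally let
$$\varepsilon=w_0/2\,,\qquad\varrho=2\lambda^{-1/2}\,,\qquad u_t=-\lambda+\xi_{[b_0]}+m_0(t)\,.$$
All these data are rational and computable from $\tau$, and the $u_t$ are at mutual distance greater than $3\varrho$.

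A potential $W$ will be called {\em checkered}, with coloring $\chi$, if
$$|W(b)+\lambda|\leq1\ \text{ at black sites}\,,\qquad|W(w)-e_{\chi(w)}|\leq\lambda^{-1/2}\ \text{ at white sites}\,.$$
Let $3\gamma$ be the least distance between two of the $e_k$, and let $J_k=[e_k-\gamma,e_k+\gamma]$. Suppose that $W$ is checkered and that $S=\chi^{-1}(k)$ is not empty. For $E\in J_k$, the function $G=(E-W)^{-1}$ on the complement of $S$ is $O(1)$ at white sites and $O(\lambda^{-1})$ at black sites. If $\Delta'$ is the adjacency operator of this complement, then $\|(G\Delta')^2\|=O(\lambda^{-1})$. So the Neumann series for $(E-H')^{-1}=(1-G\Delta')^{-1}G$ converges. The range of $B$ is supported on black sites, so Lemma~\ref{lem-schur} applies on $J_k$ with $\kappa=O(\lambda^{-1})$.

Let $F_k$ be the effective Hamiltonian on $\chi^{-1}(k)$ at energy $E_k$. For each fixed $j$, the paths of length at least $2j$ starting at a given site contribute $O(\lambda^{-j})$ in total to \eqref{eq-paths}, in absolute value. By the Schur test, they define an operator of norm $O(\lambda^{-j})$. In particular $\|F_k\|=O(\lambda^{-1/2})$, and
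\begin{equation}\label{eq-diag}
F_k(w,w)=W(w)-E_k+\frac4\lambda+O(\lambda^{-2})\,.
\end{equation}

\begin{lemma}\label{lem-bond}
Let $W$ be checkered with coloring $\chi_*$. Write $W(b)=-\lambda+\delta_b$ at black sites, and assume that
\begin{equation}\label{eq-white}
W(w)=E_{\chi_*(w)}-\frac4\lambda+O(\lambda^{-2})
\end{equation}
at white sites. Then, for every bond $\beta=\{n,m\}$,
$$F_0(n,m)=\lambda^{-5}L_\beta(\delta)+O(\lambda^{-6})\,.$$
\end{lemma}

\begin{proof}
In \eqref{eq-paths}, a black vertex $b$ and a white vertex of color $k\neq0$ contribute respectively the factors
$$\lambda^{-1}\big(1+\delta_b\lambda^{-1}+O(\lambda^{-2})\big)\,,\qquad x_k+x_k^2(e'_k-4)\lambda^{-1}+O(\lambda^{-2})\,.$$
Let $\beta$ be of type $i$. The geodesics, which have length $8$, contribute
$$\lambda^{-4}P_i(x)+\lambda^{-5}\Big(\sum_b a_{\beta,b}\,\delta_b+\sum_{k\neq0}\frac{\partial P_i}{\partial x_k}(x)\,x_k^2\,(e'_k-4)\Big)+O(\lambda^{-6})\,.$$
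The longer paths contribute $\lambda^{-5}N_i+O(\lambda^{-6})$. The result follows from (E1) and \eqref{eq-tune}.
\end{proof}

\subsection{From Tilings to Potentials}

Let $\theta$ be a tiling. At the black sites put $V_\theta(b)=-\lambda+\delta^\theta_b$. The white values will be chosen so as to cancel the diagonal of the effective Hamiltonians.

Consider the checkered potentials $W$ with coloring $\chi_*$ and with these black values. Define $\Phi W$ by keeping the black values and setting, at a white site $w$ of color $k$,
$$(\Phi W)(w)=E_k-\sum_{\text{loops}}\ \prod_{w'\text{ interior}}\frac1{E_k-W(w')}\,.$$
The sum runs over the loops at $w$ of length between $2$ and $10$ with no interior vertex of color $k$. Then $\Phi W$ is again checkered and satisfies \eqref{eq-white}. Loops of length $2$ do not involve the white values, so $\Phi$ has Lipschitz constant $O(\lambda^{-2})$ for the supremum norm.

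Let $W_0$ have the white values $E_{\chi_*(w)}$, and define $V_\theta=\Phi^3W_0$. This is a local rule, and $V_\theta(\ell+b_0)=u_{\theta(\ell)}$. Since $\|\Phi W_0-W_0\|_\infty=O(\lambda^{-1})$, one has $\|\Phi V_\theta-V_\theta\|_\infty=O(\lambda^{-7})$. By \eqref{eq-paths}, all diagonal entries of all $F_k$ are $O(\lambda^{-6})$.

Distinct sites of the same color are at distance at least $4$. Hence $\|F_k\|=O(\lambda^{-4})$ for all $k$. For $k=0$, the entries along bonds are $O(\lambda^{-6})$, by Lemma~\ref{lem-bond} and Proposition~\ref{prop-alph}. The other off-diagonal entries come from paths of length at least $12$. Hence $\|F_0\|=O(\lambda^{-6})$.

By Lemma~\ref{lem-two}, every $E\in\spec(H_{V_\theta})$ is within $O(\lambda^{-1})$ of a value of $V_\theta$. If this value is black, then $E$ is within $O(\lambda^{-1})$ of $-\lambda+\Aa$. Otherwise $E\in J_k$ for some $k$, and Lemma~\ref{lem-schur}(a) gives $|E-E_k|\leq2\|F_k\|\leq w_k/2$. In both cases $[E-\varepsilon,E+\varepsilon]\subseteq K$. This proves (i).

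\subsection{From Spectra to Tilings}

Let $W$ be any potential with $\spec(H_W)\subseteq K$.

\smallskip
(1) {\em The checkerboard.} Applying $H_W-W(n)$ to the unit vector at $n$ shows that $\dist(W(n),K)\leq2$. The set $K$ lies within $1/2$ of $\{0,-\lambda\}$. So Lemma~\ref{lem-two} applies, with $S$ the set of sites where $|W|\leq3$. It gives $\|H_S\|<1$ and $\|H'+\lambda\|<1$. Therefore neither $S$ nor its complement contains two adjacent sites. After a translation, $S$ is the set of white sites.

Now $H_S\oplus H'$ is the multiplication by $W$. By Lemma~\ref{lem-two} again, every value of $W$ is within $O(\lambda^{-1})$ of $K$. Hence $W$ is checkered, with some coloring $\chi$, and there is an $\Aa$-valued function $\delta$ such that
\begin{equation}\label{eq-black}
|W(b)+\lambda-\delta_b|\leq\varrho\qquad\text{at black sites}\,.
\end{equation}

\smallskip
(2) {\em The effective Hamiltonians are small.} Let $k$ be a color which occurs, and let $s\in\spec(F_k)$, so that $s=O(\lambda^{-1/2})$. By Lemma~\ref{lem-schur}(b), there is a point of $K$ within $\kappa^2|s|$ of $E_k+s$. This point must belong to $[E_k-w_k,E_k+w_k]$. Consequently
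\begin{equation}\label{eq-small}
\|F_k\|\leq2w_k\,.
\end{equation}

\smallskip
(3) {\em Equal colors repel.} Suppose that the least distance between two sites of color $k$ is $j\leq3$, and that it is attained at $n,m$. Then $R(n,m)$ contains no site of color $k$. There are at most $\binom63=20$ geodesics, and \eqref{eq-paths} gives
$$F_k(n,m)=\lambda^{-j}\Big(Q\big(((e_k-e_l)^{-1})_{l\neq k}\big)+O(\lambda^{-1/2})\Big)\,,$$
where $Q$ is one of the finitely many forms in (E2). So $|F_k(n,m)|$ is at least a positive constant times $\lambda^{-3}$, which contradicts \eqref{eq-small}. Hence $\chi$ satisfies condition (a) of Proposition~\ref{prop-rigid}.

\smallskip
(4) {\em The brick pattern.} If $n,m$ have color $0$ and $|n-m|=4$, then
$$F_0(n,m)=\lambda^{-4}\big(P^\chi_{nm}(x)+O(\lambda^{-1/2})\big)\,.$$
The numbers $P^\chi_{nm}(x)$ range over a finite set depending only on $x$. So \eqref{eq-small} forces $P^\chi_{nm}(x)=0$. Every isometry of the white lattice extends to an automorphism of the graph. By Proposition~\ref{prop-rigid}, it may therefore be assumed that $\chi=\chi_*$.

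\smallskip
(5) {\em The tiling.} By \eqref{eq-diag} and \eqref{eq-small}, the potential $W$ satisfies \eqref{eq-white}. Lemma~\ref{lem-bond}, together with \eqref{eq-black} and \eqref{eq-small}, gives $L_\beta(\delta)=O(\lambda^{-1/2})$ for every bond. By the choice of $\lambda$ this is less than $\vartheta$ in modulus, so $L_\beta(\delta)=0$. By Proposition~\ref{prop-alph}, $\delta=\delta^\theta$ for a tiling $\theta$. Finally, $|W-V_\theta|\leq\varrho$ at the black sites by \eqref{eq-black}, and $W-V_\theta=O(\lambda^{-2})$ at the white sites by \eqref{eq-white}. This proves (ii). \hfill$\Box$

\section{Proof of Theorem~\ref{th-3d}}\label{sect-3d}

The {\em cross} in $\ZM^3$ consists of the origin and its six neighbors. Horak and AlBdaiwi \cite{HA12} proved that any two tilings of three-dimensional space by crosses are congruent. Since there is a lattice tiling, this has the following consequence: {\em if the translates of the cross by the points of $S\subset\ZM^3$ partition $\ZM^3$, then $S$ is a coset of a subgroup of index $7$.}

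\subsection{The Set $\widetilde K$}

Let $K$ and $\varepsilon$ be given by Theorem~\ref{th-main}, and let $K'=\{E\,;\,\dist(E,\RM\setminus K)\geq\varepsilon/2\}$. Three parameters are chosen in the following order: a rational $\zeta>0$, small compared with $\varepsilon$; a rational $\eta>0$, small compared with $\zeta$; and a large square integer $\mu$. The letter $C$ denotes absolute constants. The constants in $O(\cdot)$ may now depend on $K,\zeta,\eta$, but not on $\mu$. They come from geometric series and are computable, so the parameters can be computed from $\tau$.

Let
$$(y_2,\dots,y_6)=(1,\ 1+\zeta,\ -\zeta,\ -3\zeta,\ -9\zeta)\,,\qquad Y=\sum_l|y_l|\,,$$
and set $f_0=0$, $f_1=\eta$, $f_l=1/y_l$ for $l\geq2$, and $z_{kl}=1/(f_k-f_l)$. For small $\zeta$ and $\eta$, no $f_k$ is the mean of two others. Thus
\begin{equation}\label{eq-noap}
z_{kl}+z_{kl'}\neq0\qquad\text{for }l,l'\neq k\,.
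\end{equation}
Define $\widetilde K=\bigcup_{k=0}^6(\mu f_k+K_k)$, where
$$K_0=\frac{K'}{\eta\mu^2}\,,\qquad K_1=\frac{[-2Y+2\zeta,\ 2Y-2\zeta]}{\eta\mu^2}\,,\qquad K_k=[-\mu^{-3/2},\mu^{-3/2}]\quad(k\geq2)\,.$$
For large $\mu$, all the sets $K_k$ lie in $[-\mu^{-3/2},\mu^{-3/2}]$.

Suppose that $\ZM^3=S_0\sqcup\dots\sqcup S_6$ and that
\begin{equation}\label{eq-seven}
|W-\mu f_k|\leq4\quad\text{on }S_k\,,\qquad0\leq k\leq6\,.
\end{equation}
Sites of $S_k$ are said to have color $k$. The intervals $\mu f_k+[-12,12]$ cover $\spec(H_W)$. If $S_k\neq\emptyset$, Lemma~\ref{lem-schur} applies on the $k$-th interval with $\kappa=O(\mu^{-1})$. Let $F_k$ be the effective Hamiltonian on $S_k$ at energy $\mu f_k$, so that $\|F_k\|\leq11$. In \eqref{eq-paths}, a vertex of color $l$ contributes $z_{kl}\mu^{-1}+O(\mu^{-2})$.

\subsection{Lattice Colorings}

The partition is a {\em lattice coloring} if the $S_k$ are the fibers of a homomorphism $\phi:\ZM^3\to\ZM/7\ZM$ which is bijective on the cross. Each site then has exactly one neighbor of each other color. Two colors $l,l'\geq2$ are {\em partners} if
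$$\phi(S_l)+\phi(S_{l'})=\phi(S_0)+\phi(S_1)\,.$$
This divides $\{2,\dots,6\}$ into two pairs and a singleton. Let $t_1,t_2,t_3$ be the sums of the $y_l$ over these three sets. There are two cases.
\begin{itemize}
\item[(A)] The colors $2$ and $3$ are partners. Then $\sum_j|t_j|=Y$.
\item[(B)] They are not partners. Then one of them has a partner $l\geq4$, so $\sum_j|t_j|\leq Y-2\zeta$. Moreover, after renumbering, $(t_1,t_2,t_3)$ is within $C\zeta$ of $(1,1,0)$.
\end{itemize}

\begin{lemma}\label{lem-planes}
Assume \eqref{eq-seven} for a lattice coloring. The off-diagonal part of each $F_k$ has norm $O(\mu^{-2})$. For $k\in\{0,1\}$, let $D_k$ be the diagonal part of $\eta\mu^2F_k$. There is a basis $v_1,v_2,v_3$ of $\ker\phi$, with translation operators $U_1,U_2,U_3$ on $\ell^2(S_k)$, such that
$$\Big\|\eta\mu^2F_k-D_k-(-1)^k\sum_{j=1}^3t_j\,(U_j+U_j^*)\Big\|\leq C\eta+O(\mu^{-1})\,.$$
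\end{lemma}

\begin{proof}
Distinct sites of $S_k$ are at graph distance at least $3$, which gives the first assertion. Paths of length at least $4$ contribute $O(\mu^{-3})$. The paths of length $3$ from a given site of $S_k$ to $S_k$ correspond to the color sequences $k,l,l',k$ with $k,l,l'$ distinct. Each sequence contributes a translation, with coefficient $z_{kl}z_{kl'}\mu^{-2}+O(\mu^{-3})$.

Let $k\in\{0,1\}$. After multiplication by $\eta\mu^2$, the sequences with $l,l'\geq2$ contribute at most $C\eta+O(\mu^{-1})$. The sequences $k,1-k,l,k$ and $k,l,1-k,k$ give mutually inverse translations, with coefficient within $C\eta+O(\mu^{-1})$ of $(-1)^ky_l$.

It remains to identify these translations. Multiply $\phi$ by a unit so that $\phi(S_{1-k})-\phi(S_k)=1$. After a signed permutation of the coordinates, $\phi(n)=n_1+2n_2+3n_3$. Let $s=\phi(S_l)-\phi(S_k)$. The displacement of the path $k,1-k,l,k$ is
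$$(2,-1,0)\ \text{ if }s\in\{2,6\}\,,\qquad(1,1,-1)\ \text{ if }s\in\{3,5\}\,,\qquad(1,0,2)\ \text{ if }s=4\,.$$
These three cases are the three sets of partners. The three vectors have determinant $7$, so they form a basis of $\ker\phi$.
\end{proof}

In case (B), it follows that $\eta\mu^2F_0$ is within $C\zeta$, in norm, of
\begin{equation}\label{eq-stack}
U_1+U_1^*+U_2+U_2^*+D_0\,.
\end{equation}
This operator is a direct sum of planar Schr\"odinger operators, one for each coset of $\ZM v_1+\ZM v_2$ in $S_0$.

\subsection{End of the Proof}

(i) Choose a lattice coloring in case (B) with $S_0=\ker\phi$, and let $v_1,v_2,v_3$ be the basis given by Lemma~\ref{lem-planes} for $k=0$. On $S_k$ put
$$W=\mu f_k-\mu^{-1}\sum_{l\neq k}z_{kl}\,,$$
and add $V_\theta(n_1,n_2)/(\eta\mu^2)$ at the site $n_1v_1+n_2v_2+n_3v_3$. Here $V_\theta$ is written in the original coordinates of $\ZM^2$. This potential has finitely many values, and it is repetitive, or periodic, whenever $\theta$ is.

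Since $W-\mu f_l=O(\mu^{-1})$ on $S_l$, the loops of length $2$ contribute $\mu^{-1}\sum_{l\neq k}z_{kl}+O(\mu^{-3})$ to the diagonal of $F_k$. The longer loops contribute $O(\mu^{-3})$. Hence
$$D_0=V_\theta+O(\mu^{-1})\,,\qquad D_1=O(\mu^{-1})\,,\qquad\|F_k\|=O(\mu^{-2})\ \text{ for all }k\,.$$
By Lemma~\ref{lem-planes}, the spectrum of $\eta\mu^2F_0$ is within $\varepsilon/4$ of $\spec(H_{V_\theta})$, and $\|\eta\mu^2F_1\|\leq2Y-3\zeta$. By Lemma~\ref{lem-schur}(a), the spectrum of $H_W$ is within $O(\mu^{-4})$ of $\bigcup_k(\mu f_k+\spec(F_k))$. So it lies in the interior of $\widetilde K$.

\smallskip
(ii) Let $\spec(H_W)\subseteq\widetilde K$. Each value of $W$ is within $\sqrt6$ of $\widetilde K$, so \eqref{eq-seven} holds for a unique partition. Lemma~\ref{lem-schur}(b) shows that $\|F_k\|\leq2\mu^{-3/2}$, and that $\spec(F_k)$ is within $O(\mu^{-7/2})$ of $K_k$.

Two adjacent sites of $S_k$ would give an entry $1+O(\mu^{-1})$ of $F_k$. Two sites of $S_k$ at graph distance $2$ would give an entry $z_{kl}\mu^{-1}+O(\mu^{-2})$ or $(z_{kl}+z_{kl'})\mu^{-1}+O(\mu^{-2})$. By \eqref{eq-noap}, both situations contradict the bound on $\|F_k\|$. Thus every translate of the cross contains each of the seven colors once. By \cite{HA12}, each $S_k$ is a coset of a subgroup of index $7$. Two different subgroups of index $7$ generate $\ZM^3$, so their cosets intersect. Hence the seven subgroups coincide, and the partition is a lattice coloring.

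Suppose that case (A) holds. The operator $\sum_jt_j(U_j+U_j^*)$ has plane waves with the eigenvalues $2Y$ and $-2Y$. Truncate both to the same large box. They then give the same expectation to the diagonal operator $D_1$. It follows that $\|D_1-\sum_jt_j(U_j+U_j^*)\|\geq2Y$. On the other hand, $\|\eta\mu^2F_1\|\leq2Y-2\zeta+O(\mu^{-3/2})$. This contradicts Lemma~\ref{lem-planes}.

So case (B) holds, and the spectrum of the operator \eqref{eq-stack} is within $C\zeta+O(\mu^{-3/2})<\varepsilon/2$ of $K'$. It is therefore contained in $K$. The restriction of $D_0$ to one coset of $\ZM v_1+\ZM v_2$ is a planar potential to which Theorem~\ref{th-main}(ii) applies, and this gives a tiling. If $W$ has period $N$, then so has this planar potential, by \eqref{eq-paths}. If $W$ is computable, then so is the planar potential, because the series \eqref{eq-paths} converges geometrically. The tiling inherits these properties. \hfill$\Box$

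\end{document}
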